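\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Bracket width of Kac--Moody algebras and of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

We prove that, in characteristic zero, every element of the derived algebra of a Kac--Moody algebra is a single bracket. Over an algebraically closed field both entries of the bracket can be taken from the derived algebra. In particular, the simple Kac--Moody algebras and all loop algebras, twisted or not, have bracket width one. This settles a case that Dubouloz, Kunyavski\u{\i} and Regeta recorded as open.

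The affine algebras take most of the work, and lead us to current algebras $\g\otimes R$ with $\g$ split simple. We show that these have width one if $R$ is a principal ideal domain, and outside type $A$ also if $R$ is a Dedekind domain. For $R=K[t]$ and $R=K[[t]]$ this determines the width in all types, and corrects a statement in the literature on types $A$ and $C$.

\section{Introduction and results}

The \emph{bracket width} of a Lie algebra $L$ is the smallest $w$ such that every element of $[L,L]$ is a sum of $w$ brackets of elements of $L$. It is the additive counterpart of the commutator width of a group, and having width one is the counterpart of Ore's property. Throughout, $K$ is a field of characteristic zero. Brown \cite{Brown} proved that split semisimple Lie algebras over $K$ have width one. We study the two nearest infinite-dimensional families: Kac--Moody algebras and current algebras.

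The first simple Lie algebras of width greater than one were found by Dubouloz, Kunyavski\u{\i} and Regeta \cite{DKR} among algebras of vector fields; see \cite{AR,BM} for later work. In their introduction they point out that the case of Kac--Moody algebras and their subquotients is open. The corresponding groups suggest a large answer, as Kac--Moody groups of indefinite type have infinite commutator width \cite{CF}. The Lie algebras behave differently.

\begin{thm} \label{thm:km}
Let $A$ be any generalised Cartan matrix, let $\g(A)$ be its Kac--Moody algebra over $K$, and let $\g'(A)$ be the derived algebra.
\begin{enumerate}
\item Every element of $\g'(A)$ equals $[X,Y]$ for some $X\in\g(A)$ and $Y\in\g'(A)$. If no indecomposable block of $A$ is affine, then $X$ can be taken in $\g'(A)$.
\item If $K$ is algebraically closed, then $X$ can be taken in $\g'(A)$ for every $A$.
\end{enumerate}
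\end{thm}

Recall that the simple Kac--Moody algebras are the quotients of $\g'(A)$ by its centre for $A$ indecomposable and not affine. For affine $A$ this quotient is a loop algebra.

\begin{cor}
The algebras $\g(A)$ and the simple Kac--Moody algebras have bracket width one. If $K$ is algebraically closed, then so do all non-zero quotients of $\g'(A)$, including the twisted and untwisted loop algebras.
\end{cor}

Part (1) of the theorem has a short proof, given in Section \ref{sec:km}. Part (2), the subject of Section \ref{sec:aff}, is harder: in the affine case the imaginary roots vanish on the Cartan subalgebra of $\g'(A)$, and we have to work over the ring of Laurent polynomials. The method for doing so, developed in Section \ref{sec:cur}, applies to other rings of dimension one.

\begin{thm} \label{thm:cur}
Let $\g$ be a split simple Lie algebra over $K$ and let $R$ be a Dedekind domain containing $K$. If $\g$ is of type $A$, assume that $R$ is principal. Then every element of $\g\otimes R$ is a bracket.
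\end{thm}

Type $A$ is not new. Extending work of Laffey and Reams \cite{LR} over $\mathbb{Z}$, Stasinski \cite{Sta} proved that every matrix of trace zero over a principal ideal ring is a commutator of two matrices. In characteristic zero these can be made traceless by subtracting scalars.

\begin{cor} \label{cor:cur}
For every split simple $\g$, the algebras $\g\otimes K[t]$ and $\g\otimes K[[t]]$ have bracket width one.
\end{cor}

The problem of computing these widths comes from Kunyavski\u{\i}, Makedonskyi and Regeta \cite{KMR}. For algebraically closed $K$ they show that every current algebra has width at most two, and they then study types $A$ and $C$. It is stated there, and repeated in \cite[\S3]{BM}, that $\g\otimes K[[t]]$ has width two in types $A_n$ and $C_n$ for $n\geq2$. Corollary \ref{cor:cur} contradicts that statement, as does Stasinski's theorem in type $A$. In view of this conflict we give a separate proof for $K[[t]]$, a few lines long, in Remark \ref{re:formal}. Width two does occur for every $\g$ over suitable singular curves (Remark \ref{re:two}).

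Our method resembles the rank reduction of Baur and Draisma \cite{BD}. They decompose a matrix by removing one element $J$ of the minimal orbit at a time, where $J$ is chosen so that a certain pairing does not vanish. We apply analogous steps to the Cartan component of an element $z$. Replacing $z$ by $\exp(\ad J)z$, for a root element $J$ whose pairing with $z$ is invertible, removes one coordinate of that component. When none is left, $z$ is visibly a bracket. Over a ring the pairings need not be invertible, and we use instead that they have no common zeroes. This is a statement on hyperplane sections of the minimal orbit. It has exceptions only for $\liea{sl}_n$ and $\liea{sp}_{2n}$, where that orbit consists of matrices of rank one.

Making the Cartan component vanish is the classical route to brackets, and is also Brown's. Its analogue for groups is the Gauss decomposition with prescribed semisimple part \cite{EG,MP}. The roots in Lemma \ref{lm:cox} are those of Steinberg's cross-section \cite{Ste}. Lemma \ref{lm:gen} combines the argument of Kleiman's transversality theorem \cite{Kle} with a resultant argument familiar from work on coprime values of polynomials \cite{BDN}.

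\section{Starters: the algebras $\g(A)$} \label{sec:km}

We follow the conventions of \cite{Kac}; the facts that we quote from its first four chapters hold over any $K$. A decomposition of $A$ into blocks decomposes $\g(A)$ and $\g'(A)$ into direct sums, so we assume that $A$ is indecomposable, of size $n$. Let $\h$ be the Cartan subalgebra, $e_i,f_i$ the Chevalley generators, and $\h'=\h\cap\g'(A)$ the span of the simple coroots $\alpha_i^\vee$.

We write $z=z_0+\sum_\alpha z_\alpha$ for the root decomposition of $z$, and call $z$ \emph{hollow} if $z_0=0$. For each real root $\alpha$ choose a root vector $e_\alpha$ such that $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. The \emph{pivot} of $z$ at $\alpha$ is the scalar $z^\alpha$ defined by $z_{-\alpha}=z^\alpha e_{-\alpha}$. A finite set $\Psi$ of real roots is \emph{commutative} if no sum of two of its elements is a root or zero. The following lemma is our reduction step.

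\begin{lm} \label{lm:red}
Let $\Psi$ be commutative and let $\gamma=\exp(\ad\sum_{\alpha\in\Psi}a_\alpha e_\alpha)$. Then $\gamma z$ has the same pivots as $z$ at all roots of $\Psi$, and
\[ (\gamma z)_0=z_0+\sum_{\alpha\in\Psi}a_\alpha z^\alpha\alpha^\vee. \]
\end{lm}

\begin{proof}
The $e_\alpha$ commute, so we may apply the factors $\exp(\ad J)$, $J=a_\alpha e_\alpha$, one at a time. The $\mu$-component of $\exp(\ad J)z$ is $\sum_k(\ad J)^kz_{\mu-k\alpha}/k!$. For $\mu=0$ only $k=0,1$ contribute, as $\alpha$ is real. For $\mu=-\beta$ with $\beta\in\Psi$ only $k=0$ contributes. Indeed, $\beta+k\alpha$ is neither a root nor zero for $k\geq1$: this is clear if $\beta=\alpha$, and otherwise holds because the $\alpha$-string through $\beta$ is unbroken and does not contain $\beta+\alpha$.
\end{proof}

To remove all of $z_0$ we need enough commuting roots, and non-zero pivots. Let $s_i$ be the simple reflections and set $\beta_j:=s_1\cdots s_{j-1}\alpha_j$ for $j=1,\ldots,n$.

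\begin{lm} \label{lm:cox}
The set $\{\beta_1,\ldots,\beta_n\}$ is commutative, and its coroots form a basis of $\h'$.
\end{lm}

\begin{proof}
We have $\beta_j\in\alpha_j+\sum_{i<j}\mathbb{Z}\alpha_i$, and likewise for the coroots, so both families are linearly independent. The $\beta_j$ are precisely the positive roots that $s_n\cdots s_1$ makes negative. If $\beta_i+\beta_j$ were a root, then it would have this property too and would equal some $\beta_k$, contrary to linear independence.
\end{proof}

Let $\Gamma$ be the group generated by the maps $\exp(u\ad e_\alpha)$ with $u\in K$ and $\alpha$ real. We shall twice use the following observation on groups generated by exponentials: any elements $\gamma_1,\ldots,\gamma_m$ lie on a \emph{polynomial curve} $c$ in the group, with $c(j)=\gamma_j$. To construct it, write each $\gamma_j$ as a product of exponentials. Multiply the exponents in the $j$-th product by a polynomial in $u$ that is $1$ at $j$ and $0$ at the other nodes, and concatenate the products.

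\begin{lm} \label{lm:piv}
If $z\in\g'(A)$ is not central, then there is a $\gamma\in\Gamma$ such that $(\gamma z)^{\beta_j}\neq0$ for all $j$.
\end{lm}

\begin{proof}
Fix a real root $\beta$ and let $W$ be the space of all $x\in\g'(A)$ with $(\gamma x)^\beta=0$ for all $\gamma\in\Gamma$. A subspace of $\g'(A)$ is $\Gamma$-stable if and only if it is an ideal. Hence $W$ consists of the $x$ with $(Dx)^\beta=0$ for all $D$ in the enveloping algebra of $\g'(A)$. This description shows that $W$ is graded by the root lattice, so that it is an ideal of $\g(A)$. Every ideal of $\g(A)$ is central or contains $\g'(A)$ \cite[Proposition 1.7]{Kac}, and $e_{-\beta}\notin W$. Therefore $z\notin W$.

For each $j$ we thus find a $\gamma_j$ with $(\gamma_jz)^{\beta_j}\neq0$. If $c$ is a polynomial curve through the $\gamma_j$, then all $(c(u)z)^{\beta_j}$ are non-zero polynomials in $u$, and we take $u$ outside their zeroes.
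\end{proof}

The three lemmas together yield the following.

\begin{prop} \label{prop:hollow}
Every non-central element of $\g'(A)$ is $\Gamma$-conjugate to a hollow one.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:km}(1)]
A central element lies in $\h'$, and $\sum c_i\alpha_i^\vee=[\sum c_ie_i,\sum f_i]$. Any other element $z$ may be assumed hollow. Choose $H\in\h$ with $\alpha(H)\neq0$ for the finitely many $\alpha$ with $z_\alpha\neq0$. Then
\begin{equation} \label{eq:hollow}
z=\Bigl[H,\sum_\alpha\alpha(H)^{-1}z_\alpha\Bigr].
\end{equation}
We can take $H\in\h'$ unless some root vanishes on $\h'$. Such a root gives a non-zero vector with non-negative entries in the kernel of $A$, which forces $A$ to be affine \cite[Theorem 4.3]{Kac}.
\end{proof}

\begin{re} \label{re:formal}
Let $\g$ be split simple, of any type, and let $z\in\g\otimes K[[t]]$ be non-zero. Write $z=t^kz'$ with $z'(0)\neq0$. By Lemma \ref{lm:piv}, applied to $z'(0)$, a constant automorphism makes the pivots of $z'$ at the $\beta_j$ units of $K[[t]]$. Lemma \ref{lm:red} is valid with coefficients in $K[[t]]$, so it makes $z'$, and hence $z$, hollow. By \eqref{eq:hollow}, $z$ is a bracket.
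\end{re}

\section{The main dish: current algebras} \label{sec:cur}

Over $K[t]$ the pivots usually have zeroes, and the argument of Remark \ref{re:formal} fails. Our remedy is to use more commuting roots than the rank, and to arrange that at each point enough pivots survive. Subsection \ref{ssec:gen} reduces this to a condition on codimensions, Subsection \ref{ssec:min} verifies that condition, and Subsection \ref{ssec:red} carries out the reduction.

From now on $\g$ is split simple of rank $\ell$, with Killing form $\kappa$, highest root $\theta$, and triangular decomposition $\n^-\oplus\h\oplus\n^+$. To prepare for Section \ref{sec:aff} we treat two situations at once.
\begin{itemize}
\item In the \emph{split case}, $S=R$ is a Dedekind domain containing $K$, and $\sigma=1$.
\item In the \emph{twisted case}, $K$ is algebraically closed, $S=K[t^{\pm1}]$ and $R=K[t^{\pm r}]$ with $r\in\{2,3\}$. Here $\sigma$ is an outer automorphism of $\g$ of order $r$ that preserves $\h$ and $\n^\pm$, and it acts on $S$ by multiplying $t$ by a primitive $r$-th root of unity.
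\end{itemize}
Set $L:=(\g\otimes S)^\sigma$. For every $\sigma$-stable subspace $V\subseteq\g$ we have $(V\otimes S)^\sigma\otimes_RS=V\otimes S$. The \emph{content} of $z\in L$ is the ideal of $S$ generated by its coordinates, and $z$ is \emph{primitive} if its content is $S$. If $R$ is principal, then every element of $L$ is an $R$-multiple of a primitive one.

Call $z$ a \emph{good bracket} if $z=[X,Y]$ with $X,Y\in L$ and $\kappa(X,X)\neq0$. This property passes to $R$-multiples and to conjugates. Hollow elements are good brackets: in \eqref{eq:hollow} take the $H$ on which all simple roots have value $1$, which is fixed by $\sigma$.

\subsection{General position} \label{ssec:gen}

Let $\overline F$ be an algebraic closure of the fraction field of $S$. The first lemma holds for any Dedekind domain $S\supseteq K$.

\begin{lm} \label{lm:gen}
Let $M$ be a free $S$-module of finite rank. Let $\Gamma\subseteq\mathrm{GL}(M)$ be generated by subgroups $\{\exp(ux)\mid u\in K\}$ with $x$ nilpotent, and let $\overline\Gamma$ be its Zariski closure over $\overline F$. Fix $s\in M$ and a finite set $\cP$ of polynomials on $M$ with coefficients in $S$. Let $\ida$ be the ideal generated by all $P(\gamma s)$ with $P\in\cP$ and $\gamma\in\Gamma$. Suppose that
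\[ Z:=\{\gamma\in\overline\Gamma\mid P(\gamma s)=0\text{ for all }P\in\cP\} \]
has codimension at least $2$ in $\overline\Gamma$. Then every non-empty open subset $U\subseteq\overline\Gamma$ contains a $\gamma\in\Gamma$ such that the $P(\gamma s)$, $P\in\cP$, already generate $\ida$.
\end{lm}

\begin{proof}
Let $d$ bound the degrees in $\cP$. The evaluations at the points $\gamma s$ are linear forms on the module of polynomials of degree at most $d$. As $S$ is Noetherian, their span is generated by the evaluations at finitely many points $\gamma_1s,\ldots,\gamma_ms$. Applying this to the polynomials $P\circ\gamma_0$, we find for \emph{every} $\gamma_0\in\Gamma$ that the elements $P(\gamma_0\gamma_js)$ generate $\ida$.

Let $c$ be a polynomial curve through the $\gamma_j$. The group $\overline\Gamma$ is irreducible, and $Z\cdot c(\overline F)^{-1}$ has smaller dimension. We may therefore choose $\gamma_0\in\Gamma$ outside this set and with $\gamma_0\gamma_1\in U$. The polynomials $g_P(u):=P(\gamma_0c(u)s)$ then have no common zero in $\overline F$, so some $S[u]$-linear combination of them is a non-zero element $\delta\in S$. At a maximal ideal $\p$ not containing $\delta$, the values $g_P(u)$ generate the unit ideal for every $u\in K$.

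Now let $\p$ be one of the finitely many maximal ideals containing $\delta$. The $g_P$ have coefficients in $\ida$, by interpolation, and by the first paragraph one of them is non-zero modulo $\p\ida$. For all but finitely many $u\in K$ its value lies outside $\p\ida$, and so generates $\ida$ locally at $\p$. Hence $\gamma=\gamma_0c(u)$ has the required properties for almost all $u\in K$.
\end{proof}

Our main example is $M=\g\otimes S$, with $\Gamma$ generated by the $\exp(\ad x)$ for $x\in(\n^\pm\otimes S)^\sigma$. This group preserves $L$ and contents. Modulo any prime ideal of $S$, including zero, these $x$ span $\n^\pm$, so that the image of $\Gamma$ is dense in the adjoint group. That group is irreducible, and each of its non-zero orbits spans $\g$. Consequently, for $z\neq0$ of content $I$ and any roots $\mu_1,\ldots,\mu_k$,
\begin{equation} \label{eq:content}
\text{the products }(\gamma z)^{\mu_1}\cdots(\gamma z)^{\mu_k},\ \gamma\in\Gamma,\text{ generate }I^k.
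\end{equation}
Indeed, for each maximal ideal $\p$ the image of $z$ in $\g\otimes I/\p I$ is non-zero, so one of these products lies outside $\p I^k$.

\subsection{Hyperplane sections of the minimal orbit} \label{ssec:min}

In this subsection we work over $\overline F$ and assume $\ell\geq2$. Let $G$ be the simply connected group of $\g$, with Borel subgroup $B$. For $z\neq0$ set $f_\alpha(\gamma):=\kappa(\gamma z,e_\alpha)$; up to a constant this is the pivot $(\gamma z)^\alpha$. For long $\alpha$ it is the pull-back to $G$ of the linear form $\kappa(z,\cdot)$ on the minimal orbit.

Call $z$ \emph{special} if $\g$ is of type $A$ or $C$ and $z$ has an eigenspace of codimension one in the standard module. We regard $B_2$ as $C_2$, and $D_3$ as $A_3$.

\begin{prop} \label{prop:coprime}
If $z$ is not special, $\alpha$ is a long root, and $\beta\neq\alpha$ is any root, then no prime divisor of $G$ lies in the zero sets of both $f_\alpha$ and $f_\beta$.
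\end{prop}

\begin{proof}
Suppose that $D$ is such a divisor. Using the Weyl group we may assume $\alpha=\theta$. The stabiliser $Q$ of the line through $e_\theta$ is connected, and its left action rescales $f_\theta$, so $D$ is $Q$-stable. Hence
\[ W:=\{y\in\g\mid\kappa(\gamma z,y)=0\text{ for all }\gamma\in D\} \]
is a $Q$-module containing $e_\theta$ and $e_\beta$. The quotient $W/\overline Fe_\theta$ contains a $B$-stable line. A weight vector spanning it is not a highest weight vector of $\g$, so some $\ad e_i$ maps it to a non-zero multiple of $e_\theta$. Thus $W$ contains $e_{\theta-\alpha_i}$ for some $i$.

First suppose that $\g$ is not of type $A$ or $C$. Then $\theta$ is the $i$-th fundamental weight, and $\theta-\alpha_i=s_i\theta$. The coordinate ring of $G$ is factorial with constant units \cite{KKLV}. As $f_\theta$ is a highest weight vector of weight $\theta$ for the left regular action, its irreducible factors are highest weight vectors as well. Their weights are dominant and non-zero, and add up to $\theta$. It follows that $f_\theta$ is irreducible, and so is its translate $f_{s_i\theta}$. Both vanish on $D$, so they are proportional. This is impossible, since their weights differ.

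Next let $\g$ be of type $A$ or $C$, and let $v_1$ be the highest weight vector of the standard module $V$. In type $C$, the Levi subgroup of $Q$ carries $e_{\theta-\alpha_i}$ to all root vectors of weights $\eps_1\pm\eps_j$, $j\geq2$. In type $A$ we may assume, after passing to $V^*$ if necessary, that $i=\ell$; then $W$ contains all root vectors of weights $\eps_1-\eps_j$. In both cases we conclude that $v_1$ is an eigenvector of $\gamma z$ for all $\gamma\in D$. The map $G\to\mathbb{P}V$, $\gamma\mapsto[\gamma^{-1}v_1]$, is a fibre bundle, so the eigenvectors of $z$ fill a subset of codimension at most one. Hence $z$ is special, a contradiction.
\end{proof}

\subsection{Reduction over a ring} \label{ssec:red}

Call a set $\Psi$ of roots \emph{admissible} if it is commutative and $\sigma$-stable, its long roots span $\h^*$, and it still spans $\h^*$ after any one element is removed.

\begin{lm} \label{lm:adm}
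An admissible set exists, except possibly in types $A_1$ and $A_2$ and in the twisted case of type $A_{2m}$.
\end{lm}

\begin{proof}
For $\liea{sl}_n$ with $n\geq4$ and $m=\lfloor n/2\rfloor$, take $\{\eps_i-\eps_j\mid i\leq m<j\}$; this is $\sigma$-stable if $n$ is even. For $C_\ell$ take $\{\eps_i+\eps_j\mid i\leq j\}$. For $B_\ell$ $(\ell\geq3)$ and $D_\ell$ $(\ell\geq4)$ take $\{\eps_1\pm\eps_j\mid j\geq2\}$, which in type $D$ is stable under the usual diagram involution. For $F_4,E_7,E_8$ use the sets just given in subsystems of long roots of types $D_4,A_7,D_8$. These remain commutative, as they consist of long roots with non-negative inner products.

In the remaining cases we take all roots in a range of heights, so high that no sum of two is a root. Such a set is $\sigma$-stable. For $G_2$ take heights $3,4,5$: these are three pairwise independent roots, two of them long. For $D_4$ with $r=3$ take heights $3,4,5$: these five roots span, and the three of height $3$ have the same sum as the other two. For $E_6$ take heights $6$ to $10$. Writing $abcde$ for $a\alpha_1+\alpha_2+b\alpha_3+c\alpha_4+d\alpha_5+e\alpha_6$ in Bourbaki's numbering, these are the ten roots occurring in the relations
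\begin{gather*}
12321+11111=12221+11211=12211+11221,\\
12211+11210=12210+11211,\qquad 11221+01211=01221+11211.
\end{gather*}
They span, and the relations show that each can be omitted.
\end{proof}

\begin{prop} \label{prop:main}
If an admissible set $\Psi$ exists, then every non-special $z\in L$ is $\Gamma$-conjugate to a hollow element.
\end{prop}

\begin{proof}
Let $z\neq0$ have content $I$. For each basis of $\h^*$ contained in $\Psi$, form the product of the corresponding pivots, and let $\cP$ be the set of these products. Suppose that they all vanish on a prime divisor of $G$. As $\Psi$ contains a basis of long roots, some $f_\alpha$ with $\alpha$ long vanishes on this divisor. As $\Psi\setminus\{\alpha\}$ contains a basis, so does some $f_\beta$ with $\beta\neq\alpha$. This contradicts Proposition \ref{prop:coprime}.

By Lemma \ref{lm:gen} and \eqref{eq:content} we may therefore assume that the $P(z)$, $P\in\cP$, generate $I^\ell$. At every maximal ideal there is then a basis in $\Psi$ each of whose pivots generates $I$ locally. Hence the $S$-linear map
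\[ \bigoplus_{\alpha\in\Psi}Se_\alpha\to\h\otimes I,\qquad \sum a_\alpha e_\alpha\mapsto\sum a_\alpha z^\alpha\alpha^\vee \]
is surjective. It sends $J$ to $[J,z]_0$, so it commutes with $\sigma$. Averaging a pre-image of $-z_0$ over $\sigma$, we find a pre-image $J\in L$. By Lemma \ref{lm:red}, $\exp(\ad J)z$ is hollow.
\end{proof}

Elements of the minimal orbit itself are brackets for a more direct reason.

\begin{lm} \label{lm:rk1}
If $\g$ is of type $A$ or $C$ and $z\in L$ has rank one in the standard module, then $z$ is a good bracket.
\end{lm}

\begin{proof}
Let $I$ be the content of $z$. There is a $y\in\g\otimes I^{-1}$ with $\tr(zy)=1$, and by averaging we may assume it to be $\sigma$-invariant. Then $X:=\frac12[z,y]$ lies in $L$. From $z^2=0$ and $zyz=\tr(zy)z=z$ we obtain $[X,z]=z$ and $\tr X^2=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cur}]
Type $A$ is Stasinski's theorem. In all other types an admissible set exists, so Proposition \ref{prop:main} handles the non-special elements. The eigenvalues of an element of $\liea{sp}_{2\ell}$ come in opposite pairs, so for $\ell\geq2$ a special element has rank one, and Lemma \ref{lm:rk1} applies.
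\end{proof}

\begin{re} \label{re:two}
Some hypothesis on singularities is needed. Let $z_1,\ldots,z_d$ be a basis of $\g$, and let $R$ have an ideal $\mathfrak m$ with $R/\mathfrak m=K$ that contains elements $x_1,\ldots,x_d$, linearly independent modulo $\mathfrak m^2$. An example of dimension one is $R=K[t^d,\ldots,t^{2d-1}]$. Suppose that $\sum z_i\otimes x_i=[X,Y]$. The reductions $X_0,Y_0$ of $X,Y$ modulo $\mathfrak m$ commute, and computing modulo $\mathfrak m^2$ gives $\g=[X_0,\g]+[Y_0,\g]$. The right-hand side is orthogonal to $X_0$ and $Y_0$, so both are zero, which is absurd.
\end{re}

\section{Dessert: affine algebras without the derivation} \label{sec:aff}

Let $K$ be algebraically closed and $A$ indecomposable affine. By \cite[Theorems 7.4, 8.3, 8.5]{Kac} we have $\g'(A)=L\oplus Kc$ with $c$ central. Here $L$ is as in Section \ref{sec:cur}, with $S=K[t^{\pm1}]$, $R=K[t^{\pm r}]$ and $r\in\{1,2,3\}$, and only the class of $\sigma$ modulo inner automorphisms matters. Up to rescaling $c$, the bracket of $X,Y\in L$ in $\g'(A)$ is
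\[ [X,Y]+\operatorname{Res}_{t=0}\kappa(dX/dt,Y)\,c. \]

\begin{prop} \label{prop:loop}
Every element of the loop algebra $L$ is a good bracket.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:km}(2)]
Only affine blocks remain to be considered. Given $z+\lambda c$, write $z=[X,Y]$ in $L$ with $\varphi:=\kappa(X,X)\neq0$. Replacing $(X,Y)$ by $(t^rX,t^{-r}Y)$ if necessary, we may assume that $\varphi\in R$ has a non-zero term $at^k$ with $k\neq0$. Adding $bt^{-k}X$ to $Y$, with $b\in K$, leaves $z$ unchanged and adds $\frac12abk$ to the coefficient of $c$. A suitable $b$ makes that coefficient $\lambda$.
\end{proof}

Outside type $A$, Proposition \ref{prop:loop} follows from Proposition \ref{prop:main} and Lemma \ref{lm:rk1}. So let $\g=\liea{sl}_n$, and assume that $z$ is primitive. In the twisted case we use the following model. Let a bar denote the involution $t\mapsto-t$ of $S$, and give $S^n$ the Hermitian form
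\[ h(x,y):=\sum_i x_i\bar y_{n+1-i}. \]
Then $L$ consists of the traceless matrices that are skew-adjoint for $h$, and we may conjugate by any isometry of $h$.

We write $e_1,\ldots,e_n$ for the standard basis of $S^n$ from here on, and $m:=\lfloor n/2\rfloor$. For odd $n$ we abbreviate $e_{m+1}$ to $e_0$. For $y$ in the span of $e_1,\ldots,e_m$, the map
\[ E_y:x\mapsto x+h(x,e_0)y-h(x,y)e_0-\tfrac12h(x,y)y \]
is then an isometry, and it sends $e_0$ to $e_0+y$.

\subsection{Matrices of size at least four} \label{ssec:large}

\begin{prop} \label{prop:large}
For $n\geq4$, every element of $L$ is conjugate to a hollow one.
\end{prop}

\begin{proof}
First consider the split case, and the twisted case with $n$ even. By Proposition \ref{prop:main} we may assume that $z$ is special. Its multiple eigenvalue $\lambda$ lies in $S$, and $z_{ji}=\lambda\delta_{ij}+v_jw_i$ with $v,w\in S^n$. Both vectors are primitive, because $z$ is primitive and traceless.

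Consider the block of entries $z_{ji}$ with $i\leq m<j$. It vanishes only if $v':=(v_j)_{j>m}$ or $w':=(w_i)_{i\leq m}$ does, and on $\overline\Gamma$ either condition has codimension at least two. By Lemma \ref{lm:gen} and \eqref{eq:content} we may assume that $v'$ and $w'$ are primitive. In the split case, a block diagonal matrix now makes all their coordinates equal to $1$. In the twisted case skew-adjointness gives
\begin{equation} \label{eq:special}
z=\lambda+\mu\,h(\cdot,v)v,\qquad \bar\lambda=-\lambda,\quad\bar\mu=-\mu,\quad\mu\in S^*,
\end{equation}
and a block diagonal isometry makes all coordinates of $v'$ equal to $1$. Either way, all pivots at the admissible set of Lemma \ref{lm:adm} have become units. We conclude as in the proof of Proposition \ref{prop:main}.

In the twisted case with $n$ odd, Lemma \ref{lm:middle} below lets us assume that the middle diagonal entry of $z$ is zero. The compression of $z$ to $e_0^\perp$ is then traceless, and we make it hollow by the even case.
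\end{proof}

\begin{lm} \label{lm:middle}
In the twisted case with $n\geq5$ odd, some conjugate of $z$ satisfies $h(ze_0,e_0)=0$.
\end{lm}

\begin{proof}
If $z$ is special, write it as in \eqref{eq:special}. Arguing as above with the lower left $m\times m$ block, we arrange that $v_n=1$. The isometries $E_{ae_1}$, $a\in S$, then give the middle coordinate $v_0$ of $v$ any value in $S$. We need $v_0\bar v_0=-\lambda/\mu$. This can be solved because $K$ is algebraically closed: the constants, $t^2$, and $a^2-t^2$ for $a\in K$ are norms from $S$, hence so is every element of $R$.

Now let $z$ be non-special, and consider its lower left $2\times2$ block. By Proposition \ref{prop:coprime} the four entries define pairwise coprime non-constant functions on $G$; in particular, the determinant does not vanish identically. By Lemma \ref{lm:gen} we may assume that the block has non-zero determinant and that its entries generate $S$. Up to a unit and the order of its rows, the block is the Gram matrix on $N:=Se_1+Se_2$ of the Hermitian form $b(x,y):=t\,h(zx,y)$. In view of the isometries $E_y$, it suffices to find a zero of
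\[ q(y):=b(e_0+y,e_0+y) \]
on $N\cong R^4$.

Let $F$ be the fraction field of $R$, and let $R_\p,F_\p$ denote completions. By Tsen's theorem the non-degenerate binary Hermitian form $b$ on $N\otimes_RF$ is isotropic, hence hyperbolic. We can therefore identify $N\otimes_RF$ with the space of $2\times2$-matrices over $F$ in such a way that $b(y,y)=\det y$. Completing the square gives $q(y)=\det(y-y_0)-d$ for some matrix $y_0$ and some $d\in F$.

For a maximal ideal $\p$ of $R$ we have $S/\p S=K\times K$. In the corresponding coordinates, $q$ modulo $\p$ is a non-constant polynomial of degree at most one in each of its four variables. It is square-free, so it has a smooth zero, and this lifts to a smooth zero $y_\p\in N\otimes R_\p$. Smoothness implies $y_\p\neq y_0$.

Fix a non-zero matrix $y_1$ over $F$ of determinant $d$. Let $T$ be a finite set of maximal ideals outside which $N$ agrees with the lattice of integral matrices and contains $y_0$ and $y_1$. Over any field, the non-zero matrices of determinant $d$ form one orbit of $\mathrm{SL}_2\times\mathrm{SL}_2$. Hence for $\p\in T$ we have $y_\p=y_0+g_\p y_1g'_\p$ with $g_\p,g'_\p\in\mathrm{SL}_2(F_\p)$. The ring $R_T$ of elements of $F$ that are integral outside $T$ is dense in $\prod_{\p\in T}F_\p$. Writing $g_\p,g'_\p$ as products of elementary matrices, we can thus approximate them, simultaneously for all $\p\in T$, by $g,g'\in\mathrm{SL}_2(R_T)$. Then $y_0+gy_1g'$ is a zero of $q$ that lies in every $N\otimes R_\p$, and hence in $N$.
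\end{proof}

\subsection{Matrices of size two and three} \label{ssec:small}

Here there are too few commuting roots, and we let the eigenvalues of $X$ vary. We use a criterion from \cite{LR,Sta}: \emph{if $X\in L$ is regular modulo every maximal ideal of $R$, and $\tr(zX^k)=0$ for $1\leq k<n$, then $z\in[X,L]$.} Indeed, $z$ is orthogonal to the centraliser of $X$, so it lies in the image of $\ad X$ over the fraction field $F$ of $R$. The cokernel of $\ad X$ on $L$ is torsion-free, since $\ad X$ has the same rank at all primes.

Let $M:=\{X\in L\mid\tr(zX)=0\}$, a direct summand of $L$ of corank one. If $n=2$, then $M$ has rank two and is not totally isotropic for $\kappa$. It therefore contains a primitive $X$ with $\kappa(X,X)\neq0$, and the criterion shows that $z$ is a good bracket. Together with Lemma \ref{lm:rk1}, the next lemma completes the proof of Proposition \ref{prop:loop}.

\begin{lm}
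If $n=3$ and $z$ does not have rank one, then $z$ is a good bracket.
\end{lm}

\begin{proof}
Put $\tau:=1$ in the split case and $\tau:=t$ in the twisted case. Then $q(X):=\tau\tr(zX^2)$ is an $R$-valued quadratic form on $M\cong R^7$. We need a zero of $q$ that is regular at all primes and has $\tr X^2\neq0$.

We begin with two observations on a non-zero $z\in\liea{sl}_3$ over an algebraically closed field. The first concerns the rank of $\tr(zX^2)$ on $z^\perp$.
\begin{itemize}
\item For $z=E_{13}$ this form is $X_{32}X_{21}$, of rank $2$.
\item For $z=E_{12}+E_{23}$ it is $X_{21}(X_{11}-X_{33})+X_{31}(X_{12}+X_{23})$, of rank $4$. Every regular $z$ degenerates to this one under conjugation and scaling, and so gives rank at least $4$.
\item For $z=\diag(1,1,-2)$ the off-diagonal variables alone give rank $6$.
\end{itemize}
Hence our $q$ has rank at least $2$ modulo each maximal ideal, and rank at least $4$ over $F$. The second observation is that the non-regular elements of $\liea{sl}_3$ form an irreducible cone of dimension $5$ that spans $\liea{sl}_3$. They therefore meet $z^\perp$ in dimension $4$. They are defined by the linear dependence of $X$ and $\tau(X^2-\frac13\tr X^2)$.

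By Tsen's theorem we can write $M\otimes F=Fe\oplus Ff\oplus F^5$ with $q(ae+bf+y)=ab+q(y)$. The map
\[ y\mapsto X(y):=f+y-q(y)e \]
identifies affine $5$-space with a dense open part of the irreducible projective quadric $q=0$. It is defined over $R_T$ for some finite set $T$, which we choose such that the decomposition of $M$ also holds over $R_T$. By the second observation, the $y$ with $X(y)$ non-regular have codimension at least $2$, both over $\overline F$ and modulo each $\p\notin T$. Moreover, $\tr X(y)^2$ is not identically zero: by Proposition \ref{prop:hollow}, $z$ can be made hollow over $\overline F$, so the zero set of $q$ contains a Cartan subalgebra.

For $\p\in T$, the zero set of $q$ modulo $\p$ is reduced of dimension $6$, so it has a smooth point that is a regular matrix. Lift this to a zero of $q$ in $M\otimes R_\p$. After a small perturbation along the quadric, the lift is proportional to $X(y_\p)$ for some $y_\p\in F_\p^5$. For all $y$ close to $y_\p$, the primitive multiples of $X(y)$ are regular modulo $\p$. Choose $y_0\in R_T^5$ and a unit $\delta$ of $R_T$ such that $y_0+\delta y$ is that close to $y_\p$ for all $y\in K^5$ and all $\p\in T$.

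Now apply Lemma \ref{lm:gen} over $R_T$ to the translation group $K^5$, acting linearly in homogeneous coordinates, and to the equations expressing that $X(y_0+\delta y)$ is not regular. Here $\ida=R_T$, because $K^5$ is not contained in the non-regular locus modulo any $\p\notin T$. We obtain a $y\in K^5$ such that $X(y_0+\delta y)$ is regular modulo all $\p\notin T$ and its square has non-zero trace. A primitive multiple of this element in $M$ is as required.
\end{proof}

\section{Conclusion and open questions}

Kac--Moody algebras, their simple subquotients, and current algebras over principal ideal domains all have bracket width one in characteristic zero. For the derived algebras of affine type we have proved this only over algebraically closed fields. Outside type $A$ the hypothesis plays no serious role, but the proof of Lemma \ref{lm:middle} relies on it, through Tsen's theorem and the surjectivity of the norm.

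Two further directions seem natural to us. The first is the ring $K[x,y]$. Over a Dedekind domain the content of an element is invertible, so that the element is in effect nowhere zero. On a surface it can vanish to high order at an isolated point, and then the pivots at one commutative set need not generate the content. Remark \ref{re:two} shows that the width becomes two once there are $\dim\g$ variables, and our method does not locate the transition.

The second is the ring $\mathbb{Z}$, where one would like to extend the theorem of Laffey and Reams to all Chevalley Lie rings. Formula \eqref{eq:hollow} breaks down at small primes, where $\h$ may have no regular elements. It would have to be replaced by a choice of non-semisimple regular elements, as in Subsection \ref{ssec:small}.

\end{document}
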